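# Onset, End and Dilute Limit of the Anomalous Expansion of Attractive Lattice Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binding atoms into pairs lowers their energy, but it also removes carriers of entropy. In a thermally isolated trap the second effect can win, so that a lattice Fermi gas grows as its attraction increases. The theory of this anomalous expansion has relied on small clusters, truncated series and dynamical mean-field theory. Here we treat the three-dimensional Hubbard model in the thermodynamic limit without uncontrolled approximations. We prove that the expansion always ends: at every nonzero tunneling and entropy, the cloud contracts again at strong attraction. For weak tunneling the radius has exactly two turning points, which we locate. A sharp threshold in the tunneling decides whether the strongly paired cloud is larger than the ideal gas. At high entropy, an expansion beyond the ideal size occurs at every tunneling, including the dilute limit.

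## Introduction

The size of an isolated quantum gas depends on how it stores entropy as well as on the forces between its particles. Hackermüller et al. [1] demonstrated this with attractive fermions in an optical lattice. Their cloud first shrank with increasing attraction and then grew beyond its non-interacting size. They attributed the growth to the loss of spin entropy in on-site pairs of vanishing mobility. From the zero-tunneling limit, a seven-site diagonalization and a second-order series, they predicted a change from contraction at weak attraction to expansion at strong attraction.

The most complete later treatment that we know is by Schmidt et al. [2]. Using dynamical mean-field theory and a sixth-order series, they confirmed the expansion. They found it smaller than the measured one and ascribed the difference to arrested transport. In the continuum, adiabatic conversion between atoms and molecules has been analyzed by matching the entropies of ideal or weakly interacting gases [3,4].

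Here we prove that the expansion occurs in the Hubbard model itself, and find that the original picture changes in two ways. First, the anomalous response is confined to bounded attraction whenever the atoms can tunnel. Second, it does not require immobile pairs. At high entropy it survives at arbitrarily low filling and a fixed ratio of attraction to tunneling.

## The System

We use the model of Ref. [1], a balanced mixture of $N$ atoms on the cubic lattice:

$$H=tK+U\sum_\ell n_{\ell\uparrow}n_{\ell\downarrow}+E_c\sum_\ell r_\ell^2 n_\ell ,\qquad K=-\sum_{\langle\ell\ell'\rangle,\sigma}(c^\dagger_{\ell\sigma}c_{\ell'\sigma}+{\rm h.c.}).$$

The squared radius $R^2=N^{-1}\sum_\ell r_\ell^2\langle n_\ell\rangle$ is normalized to one in the maximally packed state. The interaction compressibility is $\kappa_i=\partial R^2/\partial U$ at fixed entropy per atom $s$. Anomalous expansion means $\kappa_i<0$. We set $E_c=k_B=1$ and $u=-U/2\ge0$.

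Let $Q$ count singly occupied sites, so that the interaction equals $uQ-uN$. The homogeneous system is described by

$$\phi(x,a,\tau)=\lim_{\Lambda\to\mathbb Z^3}|\Lambda|^{-1}\ln{\rm Tr}\,e^{xN-aQ-\tau K}.$$

As $N\to\infty$, minus the grand potential per atom of the trapped gas tends to

$$P(T,\nu)=T\int_0^\infty\phi\Big(\frac{\nu-v}{T},\frac uT,\frac tT\Big)\,d\omega(v),\qquad \omega(v)=\tfrac12\Big(\frac{3v}5\Big)^{3/2},\tag{1}$$

where $\nu=\mu+u$. To see this, cut the trap into cubes of side $L$, at a cost $O(t/L)$ per site. Bound the distant tail using $K\ge-6N$, and let $L\to\infty$ after $N\to\infty$.

If the trap is multiplied by $\lambda$, the energy per atom at entropy $s$, apart from the constant $-u$, is

$$e_\lambda=\max_{T,\nu}\,[Ts+\nu-\lambda^{-3/2}P(T,\nu)].\tag{2}$$

It is concave in $\lambda$, and $R^2=\partial_\lambda e_\lambda|_{\lambda=1}=\frac32P$ at the maximizer. Write $e=e_1$. Since $e_\lambda(u,t)=\lambda e(u/\lambda,t/\lambda)$, wherever $e$ is smooth we have

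$$R^2=(1-u\partial_u-t\partial_t)e,\qquad \kappa_i=-\tfrac12\partial_uR^2.\tag{3}$$

Let $R_0(s,t)$ be the radius at $U=0$, and put $F(s)=R_0^2(s,0)$. The gas at $U=t=0$ has temperature $T_s=F'(s)$ and a Fermi profile $f(v)$ per spin. With $g=f(1-f)$ and $\chi=1-2f$, define

$$G_s=\int g\,d\omega,\quad V_s=\int g^2d\omega,\quad m_s=2\int\!\sqrt g\,d\omega,\quad D_s=\min_{p,q}\int g\,(\chi-p-qv)^2d\omega .$$

The minimizing slope $q_s$ is positive, because $\chi$ increases with $v$.

Immobile pairs have $P(T,\nu)$ equal to that of this ideal gas at temperature $T/2$. At entropy $s$ they therefore have squared radius $F(2s)$, profile equal to the ideal one at entropy $2s$, and temperature $T_p=2T_{2s}$. This doubling of the entropy was noted in Ref. [1].

## Theoretical Prediction

**Theorem.** Let $s>0$ and $A=12\,(G_{2s}+2V_{2s}+6D_{2s})/T_p>0$.

**(a)** For every $t>0$, as $U\to-\infty$,

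$$R^2=F(2s)+\frac{At^4}{U^2}[1+o(1)],\qquad \kappa_i=\frac{2At^4}{|U|^3}[1+o(1)]>0 .$$

**(b)** There is $t_0(s)>0$ such that, for $0<t<t_0$, $\kappa_i$ has exactly two zeros $U_2<U_1<0$. It is negative between them and positive at all other $U\le0$. As $t\to0$,

$$|U_1|=\frac{12t^2}{T_s}\,\frac{D_s+q_sT_sG_s}{D_s+2V_s}+O(t^4),$$

$$|U_2|=8T_p\Big[\ln\frac1t+\ln\ln\frac1t\Big]+2T_p\ln\frac{512\,m_{2s}T_p^3}{A}+o(1).$$

**(c)** The equation $R_0^2(s,t_c)=F(2s)$ has a unique solution $t_c(s)>0$. At all sufficiently strong attractions, $R>R_0$ if $t\le t_c$, and $R<R_0$ if $t>t_c$. With $c_0=3\sqrt\pi/4$,

$$t_c\simeq\sqrt{\frac{50}{27}}\,\frac s\pi\quad(s\to0),\qquad t_c\simeq\frac{5\,e^{2s-2/3}}{12\pi c_0^{2/3}}\quad(s\to\infty).$$

**(d)** Fix $\gamma=|U|/t$ above the two-atom binding threshold $\gamma_0\approx7.91$. There are positive $c,C,s_*$, depending only on $\gamma$, such that for $s\ge s_*$ and $t\ge t_c(s)$,

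$$c\sqrt t\,e^{2s/3}\le R^2\le C\sqrt t\,e^{2s/3},\qquad R^2\ge c\,e^{s/3}R_0^2>R_0^2 .$$

By (c) and (d), for $s\ge s_*$ and *every* tunneling, some finite attraction makes the cloud larger than the ideal gas.

We now prove the theorem, using estimates derived in the Supplementary Information. Constants $c,C$ may change from line to line.

*Zero tunneling limit. Monotonic expansion.* Section B shows that

$$e=\sum_{k\ge0}\varepsilon_k(u)\,t^{2k},\qquad R^2=\sum_{k\ge0}\rho_k(u)\,t^{2k},\qquad \rho_k=(1-2k)\varepsilon_k-u\varepsilon_k',$$

with convergence for $t^2<c(1+u)$ and

$$|\partial_u^j\rho_k|\le C^{k+1}(1+u)^{-k-j}\qquad(j\le2).\tag{4}$$

Section A gives $\varepsilon_0''<0$. Hence

$$\rho_0'=-u\varepsilon_0''>0\quad\text{for all }u>0.\tag{5}$$

This proves the zero-tunneling expansion, which Ref. [1] obtained numerically.

*Strong attraction. Return to positive compressibility.* Section C gives, as $u\to\infty$,

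$$\begin{aligned}
\varepsilon_0&=F(2s)-T_p\,m_{2s}\,e^{-u/T_p}[1+o(1)],\\
\varepsilon_1&=-6G_{2s}/u+O(e^{-u/T_p}),\\
\varepsilon_2&=-A\,[1+o(1)]/(4u^2).
\end{aligned}\tag{6}$$

These relations may be differentiated. The term $-6G_{2s}/u$ cancels in $\rho_1=-\varepsilon_1-u\varepsilon_1'$, so the radius has no correction of order $t^2/|U|$. The leading algebraic term is $\rho_2\simeq A/(4u^2)$. With (4),

$$\partial_uR^2=\frac{m_{2s}}{T_p}\,u\,e^{-u/T_p}\,[1+o(1)+O(t^2)]-\frac{At^4}{2u^3}\,[1+o(1)+O(t^2/u)].\tag{7}$$

The first term is $\rho_0'+t^2\rho_1'$ and the second collects all $k\ge2$. The $o(1)$ terms do not depend on $t$. At fixed $t$ the first term is exponentially small, and (a) follows.

The sign has a simple origin. Among fully paired states of given entropy, the thermal state of immobile pairs has the smallest radius. Residual pair motion therefore enlarges the cloud, at second order in $t^2/|U|$. This excess fades as a power of $|U|$, whereas the entropy released by binding the last atoms fades exponentially.

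*Weak tunneling. Two turning points.* Choose $u_*$ large and then $t$ small. For $u\ge u_*$, the first term of (7) is positive, with logarithmic derivative below $-1/(2T_p)$. The second is negative, with logarithmic derivative $O(1/u)$. The ratio of their magnitudes therefore decreases strictly to zero. It exceeds one at $u_*$ for small $t$, so there is exactly one zero beyond $u_*$. At that zero,

$$e^{u/T_p}=\frac{2m_{2s}u^4}{AT_pt^4}[1+o(1)],$$

which gives $U_2$.

On $[0,u_*]$ we have $\partial_uR^2=-u\varepsilon_0''+t^2\rho_1'+O(t^4)$ in the $C^1$ norm, with $\rho_1'(0)=-2\varepsilon_1'(0)$. Section C gives

$$\varepsilon_0''(0)=-\frac{2D_s+4V_s}{T_s}<0,\qquad \varepsilon_1'(0)=\frac{6(D_s+q_sT_sG_s)}{T_s^2}>0.\tag{8}$$

By (5), zeros in this interval must approach $u=0$ as $t\to0$. Near $u=0$ the function is strictly increasing and starts out negative. Its only zero is $u=2t^2\varepsilon_1'(0)/|\varepsilon_0''(0)|+O(t^4)$. This proves (b).

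*Arbitrary tunneling. Threshold for net expansion.* At $u=0$, Eq. (3) and Section A give $\partial_tR_0^2=-t\,\partial_t^2e>0$. Thus $R_0^2$ increases strictly from $F(s)<F(2s)$, and Section D shows that it is unbounded. This defines $t_c$. Comparison with (a), where the limit is approached from above, proves the dichotomy in (c). The asymptotics are derived in Section D.

*Dilute limit. Expansion at every tunneling.* Here $t^2/(|U|T)$ is large, and the series above cannot be used. Let $\eta=2\sum_i\cos k_i$. For $\gamma>\gamma_0$ there is a unique $b>6t$ with

$$u\,\langle(b-t\eta)^{-1}\rangle_k=1 .$$

The lowest two-atom energy is $-2b$. Both $b$ and the gap $\Delta=b-6t$ are fixed multiples of $t$. Put $\zeta=e^{(\mu+b)/T}$. Section E proves the following bounds, with constants depending only on $\gamma$:

$$\phi\ge L^{-3}\ln\big(1+\zeta^2e^{-Ct/(L^2T)}\big)\qquad\text{for all }T,\ \zeta\text{ and integers }L\ge1,\tag{9}$$

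$$\phi\le2\zeta e^{-\Delta/T}+C\zeta^2(T/t)^{3/2}\qquad\text{for all }T\text{ and }\zeta\le\zeta_0.\tag{10}$$

Define $\tilde e_\lambda=e_\lambda+b-u$. This is (2) with the linear term $\nu$ replaced by $\mu+b$.

The right side of (9) describes immobile pairs with a shifted chemical potential, in a trap stronger by $L^2$. Hence $\tilde e_1\le L^2F(2s)+Ct/L^2$. For large $s$ and $t\ge t_c$ we have $t\ge F(2s)$, so we may take $L^4$ of order $t/F(2s)$. Since $F(2s)\le Ce^{4s/3}$ by Section D,

$$\tilde e_1\le C_1\sqrt t\,e^{2s/3}.$$

For a lower bound, insert $\zeta=e^{1-s}$ and $T=\epsilon\sqrt{\lambda t}\,e^{2s/3}$ into (2). Then $Ts+\mu+b=T$, and (10) gives

$$\lambda^{-3/2}P/T\le C\epsilon^3\big[1+(t/T)^{3/2}e^{\,s-\Delta/T}\big].$$

For $t\ge t_c$ we have $t/T\ge c\,e^{s/3}/\sqrt\lambda$. At fixed $\lambda$ and $\epsilon$, the bracket therefore tends to one as $s\to\infty$, uniformly in $t$. A small $\epsilon$, independent of $\lambda$, yields

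$$\tilde e_\lambda\ge\tfrac12\epsilon\sqrt{\lambda t}\,e^{2s/3}\qquad\text{for }s\ge s_*(\lambda).$$

Fix $\lambda>1$ with $\epsilon\sqrt\lambda\ge4C_1$. Concavity gives

$$\frac{\tilde e_\lambda-\tilde e_1}{\lambda-1}\le R^2\le2(\tilde e_1-\tilde e_{1/2})\le 2\tilde e_1 .$$

Both ends are of order $\sqrt t\,e^{2s/3}$. Section D gives $R_0^2\le C\sqrt t\,e^{s/3}$ in this range, which proves (d). ∎

## Comparison between theory and experiment

The minimum observed in Ref. [1] moves to stronger attraction as the tunneling grows. Part (b) gives the exact law at weak tunneling, $|U_1|\propto t^2/E_c$.

The maximum at $U_2$ is shallow when $t$ is small, and it need not have been visible in those data. At high entropy and weak confinement, however, the final contraction is large. By (a) and (d), $R^2$ falls by a factor of order $\sqrt t\,e^{-2s/3}$ between $U=-\gamma t$ and $U=-\infty$. This factor diverges as the trap is opened.

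Part (c) provides a test of adiabaticity that requires only ideal-gas integrals. For $t>t_c$, a cloud that stays above its ideal size at arbitrarily strong attraction cannot be following the isentrope. This complements the evidence for arrested transport in Ref. [2]. At the experimental entropy $s\approx1.15$, the two asymptotic formulas give $t_c/E_c\approx0.5$ and $0.6$. These numbers are only indicative, since that entropy lies in neither limit, but they fall within the range explored experimentally.

Ref. [1] contrasted its observation with the absence of expansion in continuum gases of comparable entropy. Part (d) is compatible with this, because it concerns high entropy. Its exponents agree with the ideal-gas entropy matching of Refs. [3,4], and here they are derived for the interacting model.

## Conclusions and outlook

At any nonzero tunneling and entropy, the anomalous expansion gives way to contraction at strong attraction. For weak tunneling we have determined the sign of the response at every attraction. For arbitrary tunneling we have found when the strongly paired cloud exceeds its ideal size. At high entropy we have shown that a net expansion survives in the dilute limit.

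These results concern equilibrium isentropes. We have not counted the turning points at large tunneling, and we give no numerical values for $t_0(s)$ or $s_*$. It remains open whether the anomalous window closes completely at low entropy and weak confinement.

## Supplementary Information

### A. Thermodynamics at zero tunneling

At $t=0$, $\phi=\ln z$ with $z=1+2e^{x-a}+e^{2x}$. For $u\in[0,\infty]$,

$$\ln(1+e^{2x})\le\ln z\le2\ln(1+e^x).$$

The lower bound holds for $\phi$ at any $t$, by Peierls' inequality. It makes the bracket in (2) tend to $-\infty$ at large $(T,\nu)$. At $t=0$ the two bounds give $P(T,\nu)-P(0,\nu)=O(T^2)$, so the maximum has $T>0$.

The Hessian of $P$ is a covariance matrix of particle number and energy, and it is positive definite. The maximizer is therefore unique and continuous on $u\in[0,\infty]$. The same conclusions hold for the ideal gas at any $t$.

Suppose a parameter $y$ multiplies an operator $X$ that commutes with the Hamiltonian. The second derivative of the Legendre transform (2) is a Schur complement of the Hessian of $P$:

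$$-\partial_y^2e=\frac1T\min_{p,q}\int{\rm var}_v\big(X-pN-qH_v\big)\,d\omega(v).\tag{11}$$

Here $H_v$ is the homogeneous Hamiltonian including the potential $vN$, and ${\rm var}_v$ is the thermal variance per site.

Take $X=Q$ at $t=0$. A zero minimum would require empty and doubly occupied sites to give equal values for all $v$. This forces $p=q=0$, and ${\rm var}\,Q>0$. Hence $\varepsilon_0''<0$.

Take $X=K$ at $u=0$. A zero minimum would require $\eta+p+q(v-t\eta)=0$ for all $v$ and $k$, which is impossible. Hence $\partial_t^2e<0$.

### B. Expansion in the tunneling, uniform in the attraction

Ueltschi [5] proved analyticity of the Hubbard free energy for small $t/T$, and at half filling for small $t^2/(UT)$ and $t/U$. We need a variant with complex attraction and decay at low density. Primes on $x$ and $a$ denote real parts.

**Lemma.** There is $\delta>0$ such that $\phi$ is analytic and even in $\tau$ on the domain $|{\rm Im}\,x|<\delta$, $a'>-\delta$, $|{\rm Im}\,a|<\delta(1+a')$, $|\tau|^2<\delta(1+a')$. On this domain,

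$$|\phi-\ln z|\le\frac{|\tau|^2}{\delta(1+a')}\min(1,e^{x'}).$$

*Proof.* We have $|e^{-a}-e^{-a'}|\le\delta(1+a')e^{-a'}\le\delta$. For small $\delta$ this gives ${\rm Re}\,z\ge\frac14(1+e^{x'})^2$.

Expand the trace in $\tau$ by the Duhamel formula, and group the bonds used into connected sets $B$ with site sets $X$. The operators are even, so traces factorize. Then $Z/z^{|\Lambda|}$ is the partition function of disjoint polymers. The weight $w(B)$ is $z^{-|X|}$ times the sum of the terms that use exactly the bonds of $B$.

Each such term contains at least $|B|$ hops and at least one atom. Let $\bar K_B$ be the hopping on $B$, with its entries in the occupation basis replaced by their absolute values. With $y=|\tau|/\sqrt{1+a'}<1$,

$$|w(B)|\le y^{|B|}\,|z|^{-|X|}\,{\rm Tr}_{N\ge1}\exp\big(x'N-a'Q+\sqrt{1+a'}\,\bar K_B\big).$$

For one bond, let $\Pi$ project onto states in which at least one of its ends is singly occupied. Then $\|\bar K\|\le2$ and $(1-\Pi)\bar K(1-\Pi)=0$. Hence $\langle\psi,\bar K\psi\rangle\le4\|\psi\|\|\Pi\psi\|$, and

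$$\sqrt{1+a'}\,\bar K\le\tfrac16(1+a')\Pi+24 .$$

The projectors sum to at most $6Q$, so the exponent is at most $x'N+|X|+24|B|$. The trace is thus at most $e^{|X|+24|B|}[(1+e^{x'})^{2|X|}-1]$. Since $|X|\le2|B|$,

$$|w(B)|\le(Cy)^{|B|}\,\epsilon,\qquad\epsilon=\min(1,e^{x'}).$$

At most $C^n$ connected sets of $n$ bonds contain a given site. For small $\delta$ we therefore have $\sum_{B\ni\ell}|w(B)|e^{\epsilon|X|}\le\epsilon$.

Under this condition, the Kotecký–Preiss theorem [6] states that the cluster series converges absolutely and that clusters touching a site contribute at most $\epsilon$. Thus $\phi$ is analytic and $|\phi-\ln z|\le\epsilon$. It is even in $\tau$ because the lattice is bipartite, and the Schwarz lemma completes the bound. ∎

Rescaling $v$ in (1) gives $P=T^{5/2}\int\phi(\nu/T-v,u/T,t/T)\,d\omega$. Fix $u_0\ge0$, and consider complex parameters with

$$|u-u_0|<c(1+u_0),\qquad|t|^2<c(1+u_0).$$

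By the lemma, $P$ is analytic in a complex neighborhood, of fixed size, of the maximizer at $(u_0,0)$. There it differs from its value at $(u_0,0)$ by $O(c)$. The Hessian at $(u_0,0)$ is invertible uniformly in $u_0$, by Section A and compactness of $[0,\infty]$.

For small $c$, Cauchy estimates and the implicit function theorem give a bounded analytic critical point. For real parameters it is the unique maximizer, since $P$ is convex. So $e$ is bounded and analytic on these domains, uniformly in $u_0$. Cauchy estimates now give (4).

### C. Coefficients of the expansion

*Orders $t^0$ and $t^2$ at strong attraction.* Second-order perturbation theory on one bond, with three bonds per site, gives the familiar coefficient of $\tau^2$ in $\phi$ (see, e.g., Ref. [7]):

$$\phi_1=\frac6{z^2}\Big[e^{x-a}+e^{3x-a}+e^{2x}\,\frac{1-e^{-2a}}a\Big].$$

Stationarity in (2) gives

$$\varepsilon_0'=\int\frac{2e^{x-a}}z\,d\omega,\qquad\varepsilon_1=-\frac1T\int\phi_1\,d\omega,$$

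both evaluated at the $t=0$ maximizer, with $x=(\nu-v)/T$.

At $t=0$, $P$ differs from its $u=\infty$ limit by $O(e^{-u/T})$. The maximizer therefore converges exponentially, so that $u/T-u/T_p\to0$ and its displacement is $O(ue^{-u/T_p})$. In the limit, $e^{2x}/(1+e^{2x})^2$ is the function $g$ at entropy $2s$. Substitution gives the first two lines of (6). The estimates hold on complex discs of unit radius around large real $u$, so they may be differentiated.

*Order $t^4$.* Let $u\to\infty$ with $J=t^2/u$ fixed and small. On any finite set of bonds, degenerate perturbation theory reduces the trace to one over $Q=0$, with the standard pair Hamiltonian [8]

$$-JW,\qquad W=\sum_{\langle\ell\ell'\rangle}\big[d_\ell^\dagger d_{\ell'}+{\rm h.c.}+(d^\dagger_\ell d_\ell-d^\dagger_{\ell'}d_{\ell'})^2\big].$$

Here $d_\ell^\dagger$ creates an on-site pair. Every polymer weight converges, and the bounds of Section B are uniform. Hence $e$ converges to the energy $e^{\rm pair}(J)$ of this model, and $u^2\varepsilon_2\to\frac12\partial_J^2e^{\rm pair}(0)$. Vitali's theorem on the discs $|u/u_0-1|<c$ justifies differentiating this limit.

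At $J=0$ the pair occupations are independent, with mean $f$ at entropy $2s$. Write $d^\dagger d=f+\tilde n$. The diagonal part of $W$ is a constant plus

$$6\chi\sum_\ell\tilde n_\ell-2\sum_{\langle\ell\ell'\rangle}\tilde n_\ell\tilde n_{\ell'}.$$

These two terms and the pair hopping are mutually uncorrelated. The quadratic term has variance $12g^2$ per site, and the hopping has variance $6g$. Only the linear term is affected by the minimization in (11). Therefore

$$-\partial_J^2e^{\rm pair}(0)=\frac{6G_{2s}+12V_{2s}+36D_{2s}}{T_p}=\frac A2,$$

which is the last line of (6).

*Weak attraction.* At $u=t=0$, write $n_\sigma=f+\tilde n_\sigma$. On one site,

$$Q=2g+\chi(\tilde n_\uparrow+\tilde n_\downarrow)-2\tilde n_\uparrow\tilde n_\downarrow .$$

Equation (11) then gives the first relation in (8).

For the second, use $\partial_ue|_{u=0}=2\int n(1-n)\,d\omega$, where $n(v)$ is the ideal-gas density per spin. Put $\tau=t/T_s$ and recall that $\langle\eta^2\rangle=6$. To order $\tau^2$,

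$$n-f=\delta n=g\,(3\tau^2\chi-p-qv),$$

where $p$ and $q$ account for the shifts of $T$ and $\nu$. To the same order, the entropy per spin and site is

$$-n\ln n-(1-n)\ln(1-n)-3\tau^2g .$$

Conservation of number and entropy requires $\int\delta n\,d\omega=0$ and $\int v\,\delta n\,d\omega=3\tau^2T_sG_s$.

Split $\chi$ into its best affine fit, of slope $q_s$, and a remainder orthogonal to $1$ and $v$ in the measure $g\,d\omega$. The change of $\partial_ue$ is then

$$2\int\chi\,\delta n\,d\omega=6\tau^2(q_sT_sG_s+D_s),$$

as claimed.

### D. The ideal gas

Let $\xi$ be a random variable whose distribution function is $1/(1+e^{-\xi})$. Its variance is $\pi^2/3$. Put $Y=\frac35(\nu+t\eta+T\xi)$ and $Y_+=\max(Y,0)$. Integration over the trap gives

$$\langle Y_+^{3/2}\rangle=1,\qquad R_0^2=\langle Y_+^{5/2}\rangle,\qquad s=\langle\xi Y_+^{3/2}\rangle,$$

where the averages are over $k$ and $\xi$.

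For fixed $M$, the probability that $0\le Y\le M$ vanishes as $t\to\infty$, uniformly in $T$ and $\nu$. Hence $1\le o(1)+R_0^2/M$, and $R_0$ is unbounded.

For small $t$ and $T$, expansion about $Y=1$ gives $s\simeq3\pi^2T/10$ and

$$R_0^2-1\simeq\tfrac54\,{\rm var}\,Y\simeq\frac{5s^2}{3\pi^2}+\frac{27}{10}t^2 .$$

Equating this to $F(2s)-1\simeq20s^2/(3\pi^2)$ gives the low-entropy threshold.

For large $s$ the gas obeys Boltzmann statistics and $R_0^2\simeq\frac32T$. Let $z_0$ be the fugacity measured from the band bottom.

- At $t=0$, we have $z_0c_0(3T/5)^{3/2}\simeq1$ and $s=\frac52-\ln z_0+o(1)$.
- For $t/T\to\infty$, the particle number acquires the factor $(T/4\pi t)^{3/2}$, and $s=4-\ln z_0+o(1)$.

Thus

$$F(s)\simeq\tfrac52c_0^{-2/3}e^{(2s-5)/3},\qquad R_0^2\simeq\sqrt{15\pi t}\;c_0^{-1/3}e^{(s-4)/3}.$$

The second formula holds uniformly as $s\to\infty$ and $te^{-2s/3}\to\infty$. Equating it to $F(2s)$ gives the high-entropy threshold, which lies within this range.

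### E. Pressure of the dilute paired gas

The proof uses the squared-determinant expansion known from diagrammatic Monte Carlo [9] and the matrix positivity exploited by Lieb [10]. The comparison with a two-body evolution is modeled on Liggett's inequality for the exclusion process [11].

*Two atoms.* Let $h\ge\Delta$ be the one-body operator with symbol $b-t\eta$, and let

$$H_2=h\otimes1+1\otimes h-2u\,\delta_{\ell\ell'}.$$

The function $\psi_*(\ell,\ell')=h^{-1}(\ell,\ell')$ is positive, decays exponentially, and is largest on the diagonal. By the definition of $b$, $H_2\psi_*=0$. The kernel of $e^{-\theta H_2}$ is nonnegative and satisfies

$$\sum_\ell e^{-\theta H_2}(\ell\ell;yy')\le1,\qquad e^{-\theta H_2}(\ell\ell;yy')\le C(1+t\theta)^{-3/2}.\tag{12}$$

The first bound follows by pairing the kernel with $\psi_*$.

For the second, fix the total momentum $\mathbf p\in[-\pi,\pi]^3$ and put $c_i=\cos(p_i/2)$. The interaction then has rank one. For $E\le\Delta$, we have $H_2(\mathbf p)\ge E$ whenever

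$$2u\sum_{n\ge0}\frac{\langle(4t\sum_ic_i\cos k_i)^n\rangle_k}{(2b-E)^{n+1}}\le1.$$

Equality holds at $E=0$, $\mathbf p=0$. Every term is nondecreasing in each $c_i$, and the $n=2$ term drops by at least $c|\mathbf p|^2$ when $\mathbf p$ moves away from zero. Raising $E$ adds at most $CE/t$. Hence $H_2(\mathbf p)\ge ct|\mathbf p|^2$, and integration over $\mathbf p$ gives (12).

*Lower bound.* By the Peierls–Bogoliubov inequality, removing the hopping between cubes of side $L$ cannot raise the partition function. In each cube, keep only the vacuum and the lowest two-atom state.

Use the trial function $\psi_*(\ell,\ell')\Xi(\ell)\Xi(\ell')$, where $\Xi$ is a tent function supported in the cube, with height one and slope $O(1/L)$. Since $H_2\psi_*=0$, its quadratic form is

$$t\sum\psi_*\psi_*\,|\nabla(\Xi\otimes\Xi)|^2\le CtL .$$

The sum runs over edges of $\mathbb Z^6$, with $\psi_*$ evaluated at their two ends. The squared norm is at least $cL^3$. The lowest eigenvalue is thus at most $Ct/L^2$, which proves (9).

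*Upper bound, step 1: separating the thermal lines.* Work in an open box $\Lambda$ with $\beta=1/T$ and $\zeta\le\frac12$. Let $\mathcal T$ be the second quantization of $h$ for one spin species, and let $Z_f=\det(1+\zeta e^{-\beta h})$. Expansion in the interaction and Wick's theorem give

$$Z=Z_f^2\int d\mathcal C\,(\det\mathcal G)^2 .$$

Here $\mathcal C$ runs over finite sets of points $i=(\ell_i,\theta_i)\in\Lambda\times[0,\beta]$, each with measure $2u\,d\theta_i$. The free Green function is

$$\mathcal G_{ij}=1_{\theta_i>\theta_j}\langle\ell_i|e^{-(\theta_i-\theta_j)h}|\ell_j\rangle-\zeta w_j\langle\ell_i|e^{-\theta_ih}|\varphi_j\rangle,$$

where $w_j=w(\theta_j)$ and

$$w(\theta)=e^{-\Delta(\beta-\theta)},\qquad\varphi_j=(1+\zeta e^{-\beta h})^{-1}e^{-(\beta-\theta_j)(h-\Delta)}|\ell_j\rangle .$$

The kernel of $e^{-\theta(h-\Delta)}$ is substochastic, so $\|\varphi_j\|_1\le2$.

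Expand the determinant by columns:

$$\det\mathcal G=\sum_{I\subset\mathcal C}\pm\,a_I\prod_{j\in I}\zeta w_j .$$

By the vacuum Wick theorem, $a_I$ is the following amplitude. Start from the Slater state $\bigwedge_{j\in I}\varphi_j$ and evolve with $e^{-\theta\mathcal T}$. Apply $c_{\ell_i}$ at the points of $I$ and $n_{\ell_i}$ at the other points. Finally, project on the vacuum.

The Cauchy–Schwarz inequality with weights $\prod_{j\in I}w_j$ gives

$$(\det\mathcal G)^2\le\prod_{i\in\mathcal C}(1+w_i)\sum_{I\subset\mathcal C}a_I^2\prod_{j\in I}\zeta^2w_j.\tag{13}$$

*Step 2: comparison with two atoms.* Fix $I$ and integrate $a_I^2\prod_{i\notin I}(1+w_i)$ over the other points. The result is $\langle0|\varrho(\beta)|0\rangle$, where the operator $\varrho$ obeys

$$\dot\varrho=-\{\mathcal T,\varrho\}+2u(1+w)\sum_\ell n_\ell\varrho\,n_\ell\tag{14}$$

and jumps to $c_{\ell_i}\varrho\,c_{\ell_i}^\dagger$ at each point of $I$. Both operations preserve operator order.

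For a matrix $\psi\ge0$, let $\Gamma=\bigoplus_n\psi^{\wedge n}\ge0$. Put $\tilde c_\ell^\dagger=\sum_{\ell'}\psi_{\ell'\ell}c^\dagger_{\ell'}$, so that $\Gamma c_\ell^\dagger=\tilde c_\ell^\dagger\Gamma$. The anticommutation relations give

$$c_\ell\Gamma c_\ell^\dagger=\psi_{\ell\ell}\Gamma-\tilde c_\ell^\dagger\Gamma\tilde c_\ell\le\psi_{\ell\ell}\Gamma,\qquad\text{hence}\qquad n_\ell\Gamma n_\ell\le\psi_{\ell\ell}\,c_\ell^\dagger\Gamma c_\ell.\tag{15}$$

Let $\psi$ solve the linear, positivity-preserving equation

$$\dot\psi=-\{h,\psi\}+2u(1+w)\,{\rm diag}\,\psi,\qquad\psi(0)=\sum_{j\in I}|\varphi_j\rangle\langle\varphi_j| .$$

The initial $\varrho$ is the $|I|$-particle block of $\Gamma(0)$. Since $\dot\Gamma=\sum\dot\psi_{\ell\ell'}c_\ell^\dagger\Gamma c_{\ell'}$, Eq. (15) makes $\Gamma$ a supersolution of (14). It also shows that each jump costs at most a factor $\psi_{\ell_i\ell_i}(\theta_i)$. Therefore

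$$\langle0|\varrho(\beta)|0\rangle\le\prod_{i\in I}\sum_{j\in I}k(i,j).\tag{16}$$

Here $k(i,j)\ge0$ is the diagonal entry, at the point $i$, of the solution that starts from $|\varphi_j\rangle\langle\varphi_j|$.

Read as a two-atom wave function, $\psi$ evolves under $H_2$ with an extra attraction $2uw$. Entry by entry, this extra term costs at most a factor $e^{2u/\Delta}$, and the box kernel is bounded by the kernel on $\mathbb Z^3$. Thus (12) gives

$$\sum_{\ell_i}k(i,j)\le C,\qquad k(i,j)\le C(1+t\theta_i)^{-3/2}.\tag{17}$$

*Step 3: summation.* By (13), each point of $I$ carries the measure $2u\zeta^2w(1+w)\,d\theta$. For $|I|=n$, the product in (16) is a sum over all maps from $n$ points to themselves. Its generating function is the exponential of the sum over connected maps.

A connected map has exactly one cycle. Bound one edge of that cycle by the second estimate in (17). What remains is a tree directed toward the source of that edge.

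Integrate this tree from its leaves. By the first estimate in (17), each vertex contributes at most $C\zeta^2$. The root contributes at most $C\zeta^2|\Lambda|(1+\beta t)^{-3/2}$, because $w$ is concentrated within $1/\Delta$ of $\theta=\beta$. There are at most $n^n$ maps, so

$$\ln Z\le2\ln Z_f+\frac{|\Lambda|}{(1+\beta t)^{3/2}}\sum_{n\ge1}\frac{n^n}{n!}(C\zeta^2)^n .$$

For $\zeta\le\zeta_0$ the series is at most a constant times $\zeta^2$. Finally $\ln Z_f\le|\Lambda|\,\zeta e^{-\beta\Delta}$, which proves (10). ∎
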